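\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cl}[1]{\mathcal{#1}}
\begin{document}
\title{The Constants of Motion of Multidimensional Growth Freeze a Lipschitz
Interface but Not a Topological Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Growth governed by an elliptic equation has infinitely many conservation
laws, and Mineev--Weinstein proposed that they describe the moving shape.
We prove that they do so for Lipschitz interfaces, in every dimension and
for every operator ${\rm div}(p\,{\rm grad})+q$ for which the field is
uniquely defined: {\it the moments are locally complete}, even for
perturbations that are small only in the uniform norm. We then show that
continuity of the interface is not enough. For Laplacian growth in every
dimension $D\ge3$, {\it a topological sphere of zero volume can move
continuously, without touching itself, while the enclosed volume and all
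the other conserved moments stay constant}. As a consequence, the classical
inverse potential problem has continuous families of solutions bounded by
topological spheres.
\end{abstract}

A bubble displacing oil in porous rock, a slowly growing crystal and a metal
deposit on a cathode obey the same idealized law. A scalar field solves a
linear elliptic equation on one side of an interface, and the interface moves
with the flux of this field. Richardson~\cite{Ri} found infinitely many
conserved moments in the planar case. Mineev--Weinstein~\cite{MW} obtained
them in all dimensions and for inhomogeneous media. He proposed that,
together with the initial data, they describe the entire moving shape, and
asked whether the growth is completely integrable.

The moments are multipole coefficients of a volume potential, so the question
belongs to the inverse potential problem. There, uniqueness holds for bodies
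star--shaped about a common point~\cite{No}, and also when one body is convex
and the potentials agree outside the union~\cite{GS}. It fails in general.
Sakai~\cite{Sa} gave two Jordan domains with equal moments, and this was
extended to higher dimensions in~\cite{BC}. Very recently Lazebnik and
Lundberg~\cite{LL} found two polynomial images of the disk with equal
moments, and announced analogous pairs for $D\ge3$.

Pairs of distant shapes do not decide the dynamical question, because an
interface cannot jump from one to the other. What matters is whether the
shape can {\it move} while the moments stand still. The local uniqueness
theorems known to us exclude this for smooth shapes perturbed in smooth
norms~\cite{Is,Ch,KT}; see~\cite{KMP} for analytic elliptic growth. This
article proves local uniqueness for Lipschitz shapes under uniformly small
perturbations, and shows that such a motion does exist among topological
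spheres.

We now state the problem. Let $\Omega\subset R^D$, $D\ge2$, be a bounded
smooth domain with wall $\Sigma$. A compact bubble $A$ (the air) contains the
origin in its interior. The fluid fills $B=\Omega\setminus A$, and
$\Gamma=\partial A$. With smooth $p>0$ and $q$, and with $n$ the outer normal
of $B$, the growth law is
\begin{equation}\label{law}
\begin{gathered}
Lu={\rm div}(p\nabla u)+qu=-\sum_k s_k\delta_{x_k}\quad\hbox{in }B,\\
u|_\Gamma=0,\qquad \partial_nu|_\Sigma=G,\qquad v_n=-p\,\partial_nu|_\Gamma .
\end{gathered}
\end{equation}
A function has {\it no flux} if its normal derivative vanishes on $\Sigma$.
For $L=\Delta$ we also allow $\Omega=R^D$. Then no flux means that the
function is ${\rm const}+O(|x|^{1-D})$ at infinity.

A {\it test function} is a solution of $L\psi=0$ with no flux, singular at
most at the origin. The conservation laws of~\cite{MW}, which follow from
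Green's formula, read
\begin{equation}\label{cons}
\frac{d}{dt}\int_B\psi\,dx=\sum_ks_k\psi(x_k)+\int_\Sigma p\,G\,\psi .
\end{equation}
Two bubbles have {\it equal moments} if $\int\psi\,(\chi_{A_1}-\chi_{A_2})=0$
for all test functions. In $R^D$ this is exactly the equality of the moments
$M_0,M_{D-1},M_D,\dots$ of~\cite{MW}.

Let $A_0$ be the closure of a connected Lipschitz domain. For such shapes we
always assume that the field in (\ref{law}) is unique, which is automatic if
$q\le0$. Cover $\Gamma_0$ by finitely many cylinders
$\{|y|<R,\ |z|<h\}$, relatively compact in $\Omega$, each with its own
Cartesian coordinates. In each of them let $A_0=\{z\le f_0(y)\}$, with $f_0$
Lipschitz and $|f_0|\le h/3$. We call $A$ {\it $\epsilon$--near} $A_0$ if it
agrees with $A_0$ outside the cylinders, and in each cylinder is the subgraph
of a continuous $f$ with $|f-f_0|<\epsilon$. Our main results are the
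following two statements.

\medskip\noindent
{\bf (A)} {\it There is $\epsilon>0$ such that any two bubbles which are
$\epsilon$--near $A_0$ and have equal moments coincide.}

\medskip\noindent
{\bf (B)} {\it Let $L=\Delta$ and $D\ge3$. Let $K\subset\Omega$ be a compact
connected smooth domain with the origin in its interior, for example a ball,
and let $\epsilon>0$. There is a continuous map $(t,\xi)\mapsto H_t(\xi)$
from $[0,1]\times K$ to $\Omega$, with every $H_t$ injective and
$|H_t(\xi)-\xi|<\epsilon$, such that the bubbles $A(t)=H_t(K)$ have
boundaries of zero volume, all have equal moments, and $A(0)\ne A(1)$.}

\medskip
Statement (A) is a converse of (\ref{cons}). Call a motion {\it Lipschitz}
if each $A(t_0)$ has a covering as above such that, for every $\epsilon$,
the shape $A(t)$ is $\epsilon$--near $A(t_0)$ for $t$ close to $t_0$. No
velocity is assumed to exist. By (A), {\it a Lipschitz motion with constant
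moments is at rest}.

Moreover, {\it a Lipschitz motion obeying (\ref{cons}) coincides with the
classical solution having the same sources and initial shape, as long as the
latter exists}. Indeed, the set of times at which they coincide is closed.
At such a time the interface is $C^1$ and the cylinder axes are transversal
to it. The classical solution therefore remains a graph in slightly smaller
cylinders, and (A) shows that the set is also open.

Statement (B) shows that both conclusions fail for merely continuous motions,
in the sense that (\ref{cons}) without sources allows the shape $A(0)$ either
to rest or to move.

\medskip
Statement (A) is proved as follows. As in Novikov's argument~\cite{No}, we
differentiate the potential across the interface. We localize that argument
by Kato's inequality for measures~\cite{BP}.

Let $A_1,A_2$ be $\epsilon$--near $A_0$ with equal moments. There is a
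function $v$ with no flux such that
\begin{equation}\label{v}
Lv=\chi_{A_1}-\chi_{A_2},\qquad v=0\ \hbox{ on }A_1\cap A_2 .
\end{equation}
To see this, let $E$ be the finite--dimensional space of test functions
regular at the origin. The right side is orthogonal to $E$, so the equation
has a solution with no flux. Let $T$ be a combination of derivatives of
$\delta_0$ that annihilates $E$. Then $T=L\psi$ for a test function $\psi$,
and $T(v)=\int\psi(\chi_{A_1}-\chi_{A_2})=0$. Hence the Taylor series of $v$
at the origin is that of an element of $E$, which we subtract.

For small $\epsilon$ the interior of $A_1\cap A_2$ is connected, since its
points can be moved down the axes into a fixed connected compact part of
${\rm int}\,A_0$. Strong unique continuation now gives (\ref{v}).

The key estimate is
\begin{equation}\label{rev}
|A_1\triangle A_2|\le C\int_O(|v|+|\nabla v|),
\end{equation}
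where $O$ is the union of the cylinders and $C$ does not depend on
$A_1,A_2$. Work in one cylinder. Put $a=p^{-1/2}$ and $\tilde v=v/a$. Then
$\Delta\tilde v=a(\chi_{A_1}-\chi_{A_2})-b\tilde v$ with a smooth $b$.

Let $f_-$ and $f_+$ be the smaller and the larger of the graph functions
$f_1,f_2$, and let $J=\{f_-<z<f_+\}$. Let $d_\pm$ be the measure $dy$ on
$\{f_-<f_+\}$, lifted to the graph of $f_\pm$. The function
$Z=\partial_z\tilde v$ is continuous, vanishes for $z\le f_-$, and satisfies
\[
\Delta Z=\mu:={\rm sgn}(f_1-f_2)\,\big[a(d_--d_+)+\chi_J\partial_za\big]
-\partial_z(b\tilde v).
\]
For smooth convex $\Theta$, mollification gives
$\Delta\Theta(Z)\ge\Theta'(Z)\mu$. Let $\Theta$ tend to the absolute value
with $|\Theta'|\le1$, once with $\Theta'(0)=1$ and once with
$\Theta'(0)=-1$. We find that $\Delta|Z|$ is a measure which is at least
$-|\mu|$ everywhere and at least $|\mu|$ on $\{Z=0\}$. This set contains the
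graph of $f_-$. Therefore
\[
\Delta|Z|\ge a(d_--d_+)-\chi_J|\partial_za|-C(|v|+|\nabla v|).
\]
Test this with a smooth $\zeta\ge0$, supported in the cylinder and equal to
$\zeta_0(y)e^{-\lambda z}$ for $|z|\le h/2$. Since
$\int a\zeta\,(d_--d_+)=-\int_J\partial_z(a\zeta)$, we get
\[
\int_J(\lambda a-2|\partial_za|)\,\zeta\le C\int_O(|v|+|\nabla v|).
\]
Fix a large $\lambda$, and take $\zeta_0=1$ on smaller cylinders that still
cover $\Gamma_0$. Summation gives (\ref{rev}).

Suppose that (A) fails along a sequence $\epsilon\to0$, and divide each $v$
by $|A_1\triangle A_2|$. Then $Lv$ has unit $L^1$ norm and $v$ vanishes near
the origin, so a subsequence converges in $W^{1,1}_{\rm loc}$. By (\ref{rev})
the limit $v_0$ is not zero. It has no flux, it vanishes in
${\rm int}\,A_0$, and $Lv_0$ is a finite measure $\nu$ on $\Gamma_0$.

Take $F\in C_c^\infty(B_0)$ and uniformly Lipschitz fluid regions
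$B_k\supset B_0\cup\Gamma_0$ decreasing to $B_0\cup\Gamma_0$. Solve
$L\psi_k=F$ in $B_k$, with no flux and with $\psi_k=0$ on the interface.
Uniqueness in $B_0$, compactness and the boundary H\"older estimate show that
the $\psi_k$ exist for large $k$ and are uniformly H\"older continuous. Hence
$\psi_k\to0$ uniformly on $\Gamma_0$, and
$\int v_0F=\int\psi_k\,d\nu\to0$. Thus $v_0=0$. This contradiction proves (A).

\medskip
We turn to (B). The motion will be a limit of smooth motions in which part of
the air is spread over the fluid as a mist of density less than one. Mist can
be rearranged without changing any moment. At each step a fixed fraction of
it is condensed into thin fingers. The potential inside a finger may not
depend on time. So each finger lives briefly, and is then replaced by another
on a new sheet of the analytic continuation of the potential.

Relaxation followed by refinement is the plan of convex integration, used for
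two--phase porous flow in~\cite{Sz}. Multivalued continuation underlies the
example of~\cite{Sa}. In~\cite{LL}, as here, a thin channel is compensated by
moving the rest of the boundary. The limit of nested fingers recalls the
horned sphere~\cite{Al}.

Let $I=[0,1]$, and let $\Omega_0$ be a thin tubular neighborhood of $K$.
Script letters denote subsets of $I\times\Omega$, and a subscript $t$ denotes
a slice. A {\it family} depends continuously on $t$ in the $C^\infty$
topology. All limits are uniform in $t$. Cutoffs are smooth, with values in
$[0,1]$. A {\it mixture} consists of the following data.

1) A compact $D$--manifold $X$ with boundary (the {\it mould}), an immersion
$\pi$ of a neighborhood of $X$ into $\Omega_0$, and a function $V$ with
$\Delta V=1$ near $X$. The Laplacian is pulled back by $\pi$.

2) A family of embeddings $h_t:K\to X$ such that the maps $H_t=\pi h_t$ are
embeddings, isotopic in $\Omega_0$ to the inclusion. The air is $\cl A$, with
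slices $A_t=H_t(K)$. We write $B_t$ and $\Gamma_t$ for its fluid and
interface. Through $\pi$ we regard $V$ as a function near $A_t$.

3) A family $\rho_t$ with $0\le\rho_t<1$ and compact support in
$I\times\Omega_0$, and functions $w_t\in C^1$ with
\begin{equation}\label{mix}
w_t=V\ \hbox{ on }A_t,\qquad \Delta w_t=\rho_t\ \hbox{ in }B_t,\qquad
|A_t|+\int_{B_t}\rho_t=\Lambda .
\end{equation}
Here $\partial_nw_t$ is constant on $\Sigma$. In $R^D$, $w_t$ is a Newtonian
potential plus a constant. The number $\Lambda$ will never change, so all
differences of such functions have no flux.

The {\it mist} is $\cl S={\rm supp}\,\rho\setminus{\rm int}\,\cl A$. Inside
the air, $\rho$ is just a smooth extension, which we adjust locally when
needed. The {\it contact set} $\cl P$ has slices
$P_t=\pi(h_t(K)\cap\partial X)\subset\Gamma_t$.

A point of $P_t$ is a {\it gate} if near its lift there are coordinates
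$(y,z)$ with $X=\{z\le0\}$ and two properties. For $s$ near $t$, the set
$h_s(K)$ contains this whole piece of $X$. For every $s\in I$, it meets
$\{z=0\}$ in a set $\{y_1\le c(s)\}$, with $-\infty\le c(s)\le\infty$. We
require of a mixture that
\begin{equation}\label{gate}
\rho>0\ \hbox{ on }\cl P,\qquad P_t\ne\emptyset,\qquad
\hbox{the gates are dense in }P_t .
\end{equation}
In particular, $P_t$ is continuous in $t$ in the Hausdorff metric.

We use the following known stability of regular free boundaries
\cite{Ca,KN,Bl} (see also Proposition 2.1 of~\cite{SS}).

\medskip\noindent
(S) {\it Let $u_k\ge0$ solve $\Delta u_k=f_k\chi_{\{u_k>0\}}$ near a compact
smooth domain $A$. Suppose that $f_k\to f>0$ in $C^\infty$, that $u_k\to u$
uniformly, and that $\{u=0\}=A$. Then on a smaller neighborhood the $u_k$ are
bounded in $C^{1,1}$, and for large $k$ the sets $\{u_k=0\}$ are smooth
domains converging to $A$ in $C^\infty$.}

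\medskip
It allows us to perturb a mixture.

\medskip\noindent
(P) {\it Let $\cl U$ be a neighborhood of $\cl P$. Let $V^k\to V$ in
$C^\infty$ near $X$, with $\Delta V^k=1$. Let densities $\rho^k$ as in 3)
tend to $\rho$ weakly, and in $C^\infty$ near $\cl A$. For large $k$ there is
a mixture with mould $X$ and function $V^k$, whose density equals $\rho^k$
outside a compact subset of $\cl U$ and is $\rho^k+o(1)$ on it. Its
embeddings tend to $h_t$ in $C^\infty$ and its potentials to $w_t$ in $C^1$.
The air near $\cl P$, the contact set and the gates are unchanged.}

\medskip
Indeed, $V-w_t$ has zero Cauchy data on $\Gamma_t$ and Laplacian $1-\rho_t>0$,
so it is positive in the adjacent fluid. Choose a smooth family $\Psi_t$
equal to $V$ near $A_t$ and larger than $w_t$ off $A_t$. In $R^D$ let it tend
to $+\infty$. Then $w_t$ is the unique solution of the obstacle problem
\begin{equation}\label{obs}
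w\le\Psi_t,\qquad\Delta w\ge\rho_t,\qquad
\Delta w=\rho_t\ \hbox{ where }w<\Psi_t,
\end{equation}
with the outer condition of 3) and total flux $\Lambda$. This is the
classical equilibrium problem for the mass $\Lambda-\int\rho_t>0$.

Solve (\ref{obs}) with $\rho^k$, and with $\Psi_t$ changed to $V^k$ near
$A_t$ by a cutoff. The solutions $w^k_t$ have bounded Laplacians, so by
uniqueness they tend to $w_t$ in $C^1$. By (S), the zero sets of
$u=V^k-w^k_t$ are $\Phi_t(A_t)$, for a family of diffeomorphisms $\Phi_t$
tending to the identity.

It remains to restore the contact. Let $\chi$ be a cutoff equal to 1 near
$\cl P$ and supported close to $\cl P$ in $\cl U\cap\{\rho>0\}$. Put
$\Phi'_t={\rm id}+\chi(\Phi_t-{\rm id})$ and replace $u$ by
$u\circ\Phi'_t$. This changes the density by $o(1)$, and only on
${\rm supp}\,\chi$. The new embeddings $\Phi_t'^{-1}\Phi_th_t$ agree with
$h_t$ near the contact. Elsewhere they stay away from $\partial X$. This
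proves (P).

We also need a way to make the bound $\rho\le1$ strict.

\medskip\noindent
(R) {\it Suppose all the conditions for a mixture hold, except that in the
closed fluid the density may equal 1 on a compact subset of an open set
$\cl Z$ where it is positive. Then an arbitrarily small change of $w$, with
compact support in $\cl Z$, gives a mixture.}

\medskip
To prove this, solve $\Delta e_t=1$ in $\Omega_0\setminus A_t$, with $e_t=0$
on $\Gamma_t$ and $e_t$ a large constant on $\partial\Omega_0$. By the
isotopy in 2), each component of this set reaches $\partial\Omega_0$. So
$e_t>0$, and $\nabla e_t\ne0$ on $\Gamma_t$ by Hopf's lemma. Then $e_t^2$ has
zero Cauchy data on $\Gamma_t$, and
$\Delta e_t^2=2|\nabla e_t|^2+2e_t>0$ up to $\Gamma_t$. Subtract from $w$ a
small multiple of $\zeta e^2$, where the cutoff $\zeta$ is supported in
$\cl Z$ and equals 1 near the compact set.

The size of future fingers is controlled by the following notion. Let
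$\cl N\subset I\times\Omega_0$ be open and contain $\cl A\cup\cl S$. Let $g$
be a continuous vector function on $\cl N$, measured in the maximum norm.
The mixture is {\it $(g,\epsilon)$--accessible in $\cl N$} if each point of
$\cl S_t$ can be joined to $P_t$ by a path in
$\cl N_t\setminus{\rm int}\,A_t$ on which $g(t,\cdot)$ oscillates by less
than $\epsilon$. By (\ref{gate}) the path may end at a gate. By compactness,
such paths also exist for points near $\cl S$, and they survive small smooth
displacements of the air that fix it near $\cl P$.

The inductive step is the following statement.

\medskip\noindent
(C) {\it Suppose a mixture is $(g,\epsilon)$--accessible in $\cl N$, and
$\int_{B_t}\rho_t<m\le1$ for all $t$. Let $\eta>0$, and let
$\cl F\subset{\rm int}\,\cl A$ be compact. Then there are a mixture (marked
by primes), an open set $\cl N'$ relatively compact in $\cl N$, and a
continuous map $r:\cl N'\to K$ such that}

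(a) {\it $|w'-w|<\eta$ on $\Omega_0$, and $\cl F\subset{\rm int}\,\cl A'$;}

(b) {\it $|g(t,H'_t\xi)-g(t,H_t\xi)|<2\epsilon$ and
$|r(t,H'_t\xi)-\xi|<\eta$ for $\xi\in K$;}

(c) {\it $\int_{B'_t}\rho'_t<5m/6$ and
$|\cl N'_t\setminus A_t|\le C\sqrt m$, where $C$ depends only on $\Omega_0$;}

(d) {\it the new mixture is $((g,r),\eta)$--accessible in $\cl N'$.}

\medskip
For a small $\delta_0$ put $\cl U=\{{\rm dist}(x,P_t)<\delta_0\}$ and
$\cl A^+=\{{\rm dist}(x,A_t)<9\delta_0\}$. We choose $\delta_0$ so that
$\cl A^+$ is relatively compact in $\cl N$ and
$|\cl A_t^+\setminus A_t|<m/100$. We require that points of $\Gamma_t$ within
$3\delta_0$ of $P_t$ are joined to it in $\Gamma_t$ by paths shorter than
$4\delta_0$. We also require that $g$ on $\cl A^+$, and $H_t^{-1}$, vary by
less than $\eta/3$ over distances $9\delta_0$.

The proof has seven parts. Each perturbation is taken small enough to
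preserve the earlier strict inequalities and inclusions. In (i)--(iii) we
keep the notation for the perturbed mixture.

(i) {\it We detach the mist from the interface outside $\cl U$.} Take a
cutoff $\beta$, supported in $\cl U$ and equal to 1 near $\cl P$. Put
$\rho_1=\beta\rho$ and $\rho_2=(1-\beta)\rho\chi_{B_t}$. Let $\tilde w$ solve
(\ref{obs}) with the density $(1+\kappa)\rho_1+\rho_2$, for small $\kappa>0$.
By comparison $\tilde w\le w$, so its coincidence set $\tilde A_t$ lies in
$A_t$. Also $\tilde w\to w$ as $\kappa\to0$.

The density $\rho_2$ jumps across $\Gamma_t$, but its Newtonian potential $R$
(with $\Delta R=\rho_2$) is smooth on $A_t$ up to the boundary. Let
$\tilde R$ be a family of smooth extensions of $R|_{A_t}$, and put
$u=V-\tilde w+R-\tilde R$. This function vanishes on $\tilde A_t$ and is
positive on $A_t\setminus\tilde A_t$. Just outside $A_t$ it is at least
$V-w+R-\tilde R$. The latter is positive there, having zero Cauchy data and
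Laplacian $1-\rho_1$ on $\Gamma_t$. Off $\tilde A_t$ we have
$\Delta u=1-(1+\kappa)\rho_1-\Delta\tilde R$, which is smooth and positive
near $A_t$. So (S) applies, and $\tilde A_t$ is a smooth family close to $A_t$.

By accessibility, a point of $\Gamma_t$ in ${\rm supp}\,\rho_2$ lies on the
boundary of a component of $B_t$ that reaches $P_t$. In that component
$w-\tilde w\ge0$ has Laplacian $-\kappa\rho_1\not\equiv0$. On $\tilde A_t$
the function $w-\tilde w$ vanishes with its gradient. By Hopf's lemma,
$\tilde A_t$ therefore misses ${\rm supp}\,\rho_2$.

Restore the contact inside $\{\beta=1\}$ as in (P). Then mollify $\rho_2$
with a radial kernel of tiny radius, which does not change its potential near
the air. We obtain a mixture in which $\cl S\setminus\cl U$ is a compact set
of accessible points, disjoint from the air.

(ii) {\it We confine this part of the mist to a small volume.} Put
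$\mu=\sqrt m$. Let $\omega$ be smooth and periodic with mean 1 and
$0\le\omega\le2/\mu$, supported on a fraction $\mu$ of its period. Let $\chi$
be a cutoff equal to 1 on $[0,1/8]$ and to 0 on $[1/4,\infty)$. Let $\zeta$
be a cutoff equal to 1 near $\cl S\setminus\cl U$ and to 0 near the air.
Apply (P) to
\[
\rho^k=\rho+\zeta\rho\,\chi(\rho/\mu)\,(\omega(kx_1)-1).
\]
Where $\rho^k\ne\rho$ we have $0\le\rho^k\le1/2$. Outside $\cl U$, the new
mist lies in $\{\rho\ge\mu/8\}\cup{\rm supp}\,\omega(kx_1)$. So the new
compact set $\cl C=\cl S\setminus\cl U$ has
$|\cl C_t|\le8m/\mu+2\mu|\Omega_0|\le C\sqrt m$.

(iii) {\it We fill the access paths with a faint mist.} Let $(t,x)\in\cl C$.
Push its access path off the interface and thicken it to an embedded cylinder
$\{|y|\le1,\ |z|\le1\}$ with $x$ in its interior. For times near $t$ we can
arrange the following. The cylinder lies in $\cl N$, and $g$ oscillates on it
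by less than $\epsilon$. It meets the air exactly in $\{z\le0\}$, and this
part lies in $\cl U$. The disk $\{z=0\}$ consists of gates.

A {\it tent} is a space--time set $\{|y|<1,\ -1<z<z_0(s)\}$ in such a
cylinder. Here $z_0$ is smooth with values in $[-1,1]$, equals 1 for $s$ near
$t$, and equals $-1$ outside a short interval. Finitely many tents cover
$\cl C$. Their union $\cl T$ can be chosen with
$|\overline{\cl T}_t|\le C\sqrt m$. To do so, first cover $\cl C$ by finitely
many products of an interval and a ball, within a small neighborhood of
$\cl C$. Then take each cylinder to be a slightly larger ball with a very
thin neck.

Add to $\rho$ a small multiple of a smooth nonnegative function that is
positive exactly on $\cl T$, and apply (P). Now $\rho>0$ on $\cl T$ and
$\cl S\subset\cl U\cup\overline{\cl T}$. Let $\cl N''$ be the union of
$\cl A^+$ and a small neighborhood of $\overline{\cl T}$. It is relatively
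compact in $\cl N$ and satisfies the volume bound in (c).

The compact set $\cl E=\overline{\cl T}\setminus\cl U$ misses the air. Choose
$\delta<\delta_0$ so that ${\rm dist}(\cl E_t,A_t)>9\delta$, the
$9\delta$--neighborhood of $\overline{\cl T}_t$ lies in $\cl N''_t$, and $g$
varies on $\cl N''$ by less than $\eta/3$ over distances $9\delta$. By the
shape of the tents, each point of $\cl E_t$ is a limit of points of $\cl T_t$
{\it at the same time}. Hence there is a compact
$\cl C'\subset\cl T\setminus\cl A$ whose interior contains $\cl C$ and, at
each time $t$, comes within $\delta$ of every point of $\cl E_t$.

(iv) {\it We choose the places and lifetimes of the fingers.} Color a fine
cubic grid like a chessboard, and shrink each cell slightly to a closed cube.
In the interior of each cube put the same cutoff $\varphi$, with integral
larger than $4/5$ of the cell volume.

If the mesh is fine, each cube contained in $\cl C'_t$ lies in one tent.
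Inside this tent, join it to a gate (the {\it root}) by an arc that runs
between the cubes and meets the air only at the root, transversally. Call the
cube with its arc a {\it club}. An arc remains valid at nearby times, so a
finite list of clubs with intervals of validity suffices. Since $D\ge3$,
general position makes clubs with different cubes disjoint.

Give each club a cutoff, equal to 1 near it and supported in its tent, with
disjoint supports for different cubes. There are $c>0$ and an open set
$\cl Z\subset\cl U\cup\cl T$ on which $4c\le\rho\le1-4c$, and which contains
$\cl P$ and these supports during their intervals of validity.

Only now choose a time step $\tau$. For each integer $i$ take the cubes of
color $i$ mod 2 contained in $\cl C'_{i\tau}$. Assign to each a club valid on
$[(i-\frac13)\tau,(i+\frac43)\tau]\cap I$. Number all these choices by $j$.
Denote the club by $Q_j$, its interval by $I_j$, the time $i\tau$ by $t_j$,
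and the cutoffs of its cube and of the club by $\varphi_j$ and $\beta_j$.
Shift the arcs slightly so that all roots are distinct. If $j\ne l$ and $I_j$
meets $I_l$, the cubes differ, so $\beta_j$ and $\beta_l$ have disjoint
supports.

For small $\tau$ and $t\in I_j$, the function $\beta_j(w_{t_j}-w_t)$ is as
small as we wish, and
\begin{equation}\label{freeze}
|\Delta(\beta_j(w_{t_j}-w_t))|<c\quad\hbox{in }B_t .
\end{equation}
For small mesh and $\tau$, and $i\tau\le t\le(i+1)\tau$, every point of
$\cl E_t$ has a cube with $t_j=i\tau$ inside its $2\delta$--neighborhood.
Since each color occupies half of the cells, Riemann sums also give
\begin{equation}\label{gain}
\sum_{t_j=i\tau}\int\varphi_j\rho_{t_j}\ge
\frac25\int_{\cl C_t}\rho_t-\frac m{100}.
\end{equation}

(v) {\it We build the new mould.} Attach a separate copy of each $Q_j$ to $X$
at its root. Thicken the result to a compact manifold $Y$, immersed by $\pi$,
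which contains it in its interior. Clubs that overlap in space thus lie on
different sheets.

We first modify $w_{t_j}$ near the root by a logarithmic cutoff, a device
familiar from local flexibility lemmas~\cite{BH}. Let $z$ be the distance to
$\partial X$, let $y$ be normal coordinates on $\partial X$ at the root, and
put $\sigma=|y|^2+z^2$. On the fluid side, $u=V-w_{t_j}$ is $z^2$ times a
smooth positive function. Near the root,
\[
u\le C\sigma,\qquad 0\le\nabla u\cdot\nabla\log\sigma\le C,\qquad
\sigma\Delta\log\sigma=2(D-2)+o(1).
\]
Take a nondecreasing cutoff $\chi$, equal to 0 on $(-\infty,0]$ and to 1 on
$[1,\infty)$, with $\chi''\ge-C\chi$. For
$u_1=u\,\chi(2+\kappa\log\sigma)$ we have
\[
\Delta u_1=\chi\Delta u
+\kappa\chi'\,(2\nabla u\cdot\nabla\log\sigma+u\Delta\log\sigma)
+\kappa^2\chi''u\,|\nabla\log\sigma|^2 .
\]
For small $\kappa$ this lies between $0$ and $\Delta u+C\kappa$. So
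$W_j=V-u_1$ equals $V$ near the root, and continues as $w_{t_j}$ outside a
tiny ball $b_j$. It has the Cauchy data of $V$ on the interface, and
$3c\le\Delta W_j\le1$ on ${\rm supp}\,\beta_j$.

Fix a smooth radial function $f(y)$ with $f(0)=1$, vanishing for $|y|\ge1$,
with negative radial derivative for $0<|y|<1$. Embed a cylinder
$\{|y|\le2,\ |z|\le2\}$ in $Y$ close to $Q_j$, so that it meets $X$ in
$\{z\le0\}$ (the {\it foot}). On $z=0$ let $y$ be a multiple of the gate
coordinates centered at the root. The {\it finger} is
$X_j=\{|y|\le1,\ 0\le z\le f(y)\}$.

We use a sequence of such cylinders in shrinking neighborhoods of $Q_j$. The
diameters of the feet and of the sections $z={\rm const}$ tend to zero, and
\[
\chi_{X_j}\to\theta_j:=\tfrac12\varphi_j\rho_{t_j}\quad\hbox{weakly.}
\]
To obtain it, thread a very thin cylinder along the arc and through a fine
array of disjoint boxes of local volume fraction $\theta_j$. Then inflate the
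finger to fill each box, by a diffeomorphism supported in a slightly larger
box. Below, $o(1)$ refers to this sequence.

Let $\lambda_j$ be a cutoff equal to 1 near $X_j$, supported so close to it
that $\lambda_j-\chi_{X_j}\to0$ in $L^1$. Define on $Y$
\begin{equation}\label{nu}
\nu_j=(1-\Delta W_j)\,\frac{\lambda_j-\theta_j}{1-\theta_j},\qquad
\Delta v=\sum_j\nu_j,\qquad v|_{\partial Y}=0 .
\end{equation}
The $\nu_j$ are smooth and bounded, have disjoint supports, and tend weakly
to zero. They vanish on a {\it fixed} neighborhood of $X$, because
$\Delta W_j=1$ near the root. Hence $v\to0$ in $C^1(Y)$, and in $C^\infty$
near $X$. Put
\[
X'=X\cup\bigcup_jX_j,\qquad V'=V+v\ \hbox{ near }X,\qquad
V'=W_j+v\ \hbox{ near }X_j .
\]
The two formulas agree near the roots, and (\ref{nu}) gives $\Delta V'=1$
near $X'$.

(vi) {\it We let the fingers grow and withdraw.} Apply (P) with $V+v$, the
density $\rho$ and the neighborhood $\cl Z$. Mark the result by hats.

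Choose a cutoff $\zeta_j$ on $Y$, independent of the sequence, equal to 1
near $Q_j\cup b_j$ and near the gates in ${\rm supp}\,\beta_j$. Its support
is to be embedded by $\pi$ and to miss the supports of the other $\nu_l$.
Let $\alpha_j(t)$ be a cutoff supported in $I_j$ and equal to 1 near
$[t_j,t_j+\tau]$. Outside $\hat A_t$ define
\begin{equation}\label{neww}
w'_t=\hat w_t+\sum_j\alpha_j(t)\,\beta_j\,(W_j+\zeta_jv-\hat w_t).
\end{equation}
Each term of the sum has zero Cauchy data on $\hat\Gamma_t$, and at any time
the terms have disjoint supports.

Suppose $\alpha_j(t)=1$. Near $Q_j\cup b_j$ we have
$\Delta w'_t=\Delta W_j+\nu_j$. By (\ref{nu}) this lies between
$(\Delta W_j-\theta_j)/(1-\theta_j)\ge c$ and 1. On the rest of
${\rm supp}\,\beta_j$, it differs from $\rho_t$ by at most $c+o(1)$, by
(\ref{freeze}) and the $C^1$ smallness of $v$ and $\hat w-w$. For other
values of $\alpha_j$ we get a convex combination with $\hat\rho_t$. So the
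new density lies in $[c,1]$ on $\cl Z$, and it equals $\rho$ outside a
compact subset of $\cl Z$.

When $\alpha_j(t)=1$, we have $w'_t=V'$ on the whole finger. {\it Any part of
the finger may then be declared to be air without violating (\ref{mix}).}
Take a nonincreasing cutoff $\chi$, equal to 1 exactly on $(-\infty,0]$ and
to 0 on $[1,\infty)$. For small $\gamma>0$ put
\[
f_\ell(y)=\int_0^{f(y)}\chi((s-\ell)/\gamma)\,ds,\qquad-\gamma\le\ell\le1 .
\]
Then $f_{-\gamma}=0$ and $f_1=f$. With $\ell_+=\max(\ell,0)$, we have
$f_\ell=f$ exactly where $f\le\ell_+$. Elsewhere
$\ell_+\le f_\ell\le\ell_++\gamma$.

Choose a continuous $\ell_j(t)$, equal to 1 on $[t_j,t_j+\tau]$ and to
$-\gamma$ unless $\alpha_j(t)=1$. Add the sets
$\{0\le z\le f_{\ell_j(t)}(y)\}$ to $\hat A_t$. Define $h'_t$ by following
$\hat h_t$ with the stretching $z\mapsto z+\chi(-z)f_{\ell_j(t)}(y)$ of each
foot. Fingers present at the same time are disjoint in space, so $H'_t$ is an
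embedding. Finally apply (R).

Let us check (\ref{gate}). The new contact set lies in $\cl Z$. It consists
of the old one with the open bases $\{|y|<1\}$ of all fingers removed, and of
the parts $0<f\le\ell_j(t)$ of their surfaces. Points with $0<f<\ell_j(t)$
are gates, with $f$ as first coordinate, and they are dense in these parts.
Old gates outside the closed bases remain gates.

There remains a contact point on the rim of a base. Since $D-1\ge2$, the rim
has a tangent line there. One half of this line stays in the old contact set
$\{y_1\le c(t)\}$ and outside the closed base. So this point is also a limit
of gates.

A finger and its foot lie in the cylinder of one tent. This gives the first
inequality in (b). Part (a) holds by the smallness of all changes of $w$, and
because the fingers only add air.

For $i\tau\le t\le(i+1)\tau$ all fingers with $t_j=i\tau$ are fully grown. By
(\ref{gain}) their volume is at least
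$\frac15\int_{\cl C_t}\rho_t-m/200-o(1)$. The mist outside $\cl C_t$ had mass
less than $m/50$. Since $\Lambda$ is fixed, the new mist has mass at most
\[
\tfrac45m+\tfrac1{250}m+\tfrac1{200}m+o(1)<\tfrac56m .
\]
This is the first inequality in (c).

(vii) {\it We separate the mist belonging to different parts of the
interface.} Let $\cl G$ consist of $\cl A'$ and of the points that have a
unique, nondegenerate nearest point on $\Gamma'_t$. This set is open. By the
theorems of Rademacher and Sard, the slices of its complement have zero
volume. For $x\in\cl G_t$ let $x^*$ be the nearest point of $A'_t$, and put
$r(t,x)=H_t'^{-1}(x^*)$. The segment $[x,x^*]$ lies in $\cl G_t$, and $r$ is
constant on it. Put $\cl N'=\cl N''\cap\cl G$.

We claim that each $x\in\cl G_t\setminus{\rm int}\,A'_t$ close to
$\overline{\cl U}\cup\cl E$ has a path as required in (d). Begin with the
segment $[x,x^*]$.

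If $x$ is close to $\cl E_t$, it is within $3\delta$ of a grown finger and
more than $8\delta$ from $\hat A_t$. So $x^*$ lies on a finger. Any point on
the surface of a finger is joined to the contact set by a path in a slab of
height $\gamma$. For small $\gamma$ this path has diameter less than
$\delta$. Its image under $r$ lies in the preimage of the foot, so it is as
small as we wish.

If $x$ is close to $\overline{\cl U}_t$, then $|x-x^*|<\frac32\delta_0$.
Either $x^*$ is on a finger, and we continue as above, or it is a point of
$\hat\Gamma_t$ within $3\delta_0$ of $P_t$. In the latter case follow a path
shorter than $4\delta_0$ toward $P_t$, and stop on first meeting $P'_t$. The
path cannot enter the base of a present finger, since the rim is in $P'_t$.
If it ends inside the base of an absent finger, continue to the rim in the
direction of decreasing $y_1$.

By the choice of $\delta_0$ and $\delta$, these paths lie in $\cl N'_t$, and
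$g$ and $r$ oscillate on them by less than $\eta/2$.

Now multiply $\rho'$ by a cutoff supported in $\cl G$, which equals 1 near
$\cl A'$ and outside a set with slices of arbitrarily small volume. Apply (P)
once more. The mist now lies in $\cl N'$. The air is moved by a diffeomorphism
close to the identity, which fixes the contact set and is supported in a
fixed collar inside $\cl N'$. Transporting the paths by it gives (d). The
second inequality in (b) holds because $r(t,H'_t\xi)=\xi$ before this last
perturbation. This proves (C).

\medskip
We can now prove (B). Start with $X=K$ and $h_t={\rm id}$. Let $V$ satisfy
the outer condition of 3), with $\Delta V$ a cutoff supported in $\Omega_0$
and equal to 1 near $K$. Every boundary point is a gate, and (R) gives a
time--independent mixture $w$. Put
\[
w^0_t=w+t\phi ,
\]
where $\phi\not\equiv0$ is small, smooth, and supported in the part of the
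open fluid where $\rho>0$. Let $\epsilon_0$ be the width of $\Omega_0$. Along
the normals, this mixture is $(g^0,\epsilon_0)$--accessible in
$\cl N^0=I\times\Omega_0$, with $g^0(t,x)=x$. Its mist has mass less than 1
if $\epsilon_0$ is small.

Apply (C) repeatedly, with $\eta=\epsilon_{k+1}\le\epsilon_k/2$ and
$g^{k+1}=(g^k,r^{k+1})$. Require $\sum_{k\ge1}\epsilon_k<\frac12\max|\phi|$.
Choose increasing compact sets $\cl F^k\subset{\rm int}\,\cl A^k$ with
$|A^k_t\setminus{\rm int}\,\cl F^k_t|\to0$, starting from
$\cl F^0=I\times F$, where $F$ is a ball about the origin.

Since $x$ is among the components of each $g^k$, part (b) shows that $H^k$
converges uniformly to a map $H$ within $4\epsilon_0$ of the identity. It
also gives $|r^k(t,H_t\xi)-\xi|\le5\epsilon_k$ for every $k\ge1$. So
$H_t\xi=H_t\xi'$ forces $\xi=\xi'$, and $H_t$ is injective.

The set $A(t)=H_t(K)$ and all the $A^l_t$ with $l>k$ lie between $\cl F^k_t$
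and $\cl N^{k+1}_t$. By (c),
$|\cl N^{k+1}_t\setminus{\rm int}\,\cl F^k_t|\to0$. Hence $\partial A(t)$ has
zero volume. As the mass of the mist also tends to zero,
$\Delta w^k_t\to\chi_{A(t)}$ in $L^1$.

The lift of $F$ to the $k$th mould is continuous in $t$, and the fibers of
$\pi$ are discrete. So this lift is constant, and $w^k_t-w^k_0=0$ on $F$.
This difference has no flux. Green's formula gives
$\int\psi\,\Delta(w^k_t-w^k_0)=0$ for each test function, and in the limit
\[
\int\psi\,(\chi_{A(t)}-\chi_{A(0)})\,dx=0 .
\]

Finally, by (a), $w^k_1-w^k_0$ converges on $\Omega_0$ to a function that
vanishes on $F$ and differs from $\phi$ by less than $\max|\phi|$. If
$A(1)=A(0)$, this function would be harmonic, and hence zero. Thus
$A(1)\ne A(0)$, and (B) is proved.

\medskip
The result has a gravitational interpretation. Let $K$ be a large ball with a
smooth cavity. Include in $F$ a spherical shell that surrounds the cavity.
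Then $w^k_t-w^k_0$ vanishes on the shell. Green's formula inside the shell
shows that the moving cavity has constant integrals of all harmonic
polynomials. Choosing $\phi$ supported in the cavity ensures that the cavity
does move. Thus {\it for $D\ge3$ there is a nonconstant continuous family of
homogeneous bodies, bounded by topological spheres arbitrarily close to a
round one, whose Newtonian potentials coincide outside a fixed ball.} In
particular, a continuum of different bodies share one exterior field.

We do not claim that these potentials agree in bounded components of the
complement of two such bodies. Also, the motions in (B) are not classical
solutions of (\ref{law}). They satisfy all of its conservation laws
(\ref{cons}), and by (A) they cannot be Lipschitz motions.

We close with four questions that these results leave open.

1) Does (B) hold for Jordan curves in the plane? We used $D\ge3$ to separate
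the arcs in (iv), for the cutoff in (v), and to keep the gates dense in (vi).

2) Does (B) hold for variable $p$ and $q$?

3) Where does rigidity end? For example, can a rectifiable interface move
with constant moments?

4) Does (A) remain true if the two bubbles are graphs in different systems of
cylinders?

\end{document}
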